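\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cee}{{\mathbb C}}
\newcommand{\Ree}{{\mathbb R}}
\newcommand{\Zee}{{\mathbb Z}}
\newcommand{\Que}{{\mathbb Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\fA}{\mathcal{A}}
\newcommand{\fB}{\mathcal{B}}
\newcommand{\fD}{\mathcal{D}}
\newcommand{\fH}{\mathcal{H}}
\newcommand{\fK}{\mathcal{K}}
\newcommand{\fM}{\mathcal{M}}
\newcommand{\fZ}{\mathcal{Z}}
\newcommand{\cstarr}{\mathrm{C}^*_r}
\newcommand{\bl}{\mathrm{L}}
\newcommand{\mat}{\mathrm{M}}
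\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[Quasitraces and stability]{Quasitraces and stability for reduced group C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reduced C*-algebra $\cstarr(G)$ of a locally compact group is known to have a tracial state exactly when the amenable radical of $G$ is open. We strengthen this in two ways. For every $G$, exact or not, each bounded 2-quasitrace on $\cstarr(G)$ is a trace; the same holds for every reduced crossed product by a non-amenable group. For compactly generated $G$, either $\cstarr(G)$ has a tracial state or it is stable. For arbitrary second countable $G$ this dichotomy holds after tensoring with the Jiang--Su algebra.
\end{abstract}


\maketitle

\section{Introduction and background}

Let $G$ be a locally compact group and $\Rad(G)$ its amenable radical, the largest closed amenable normal subgroup. Forrest, Spronk and Wiersma \cite{fsw} asked when $\cstarr(G)$ has a tracial state. They proved that if it does, then every compactly generated open subgroup of $G/\Rad(G)$ has small invariant neighbourhoods, and this settled the compactly generated case. Kennedy and Raum \cite{kennedyr} then showed, for all $G$, that a tracial state exists if and only if $\Rad(G)$ is open. See also \cite{fsw2}.

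Having no tracial state is a weak form of infiniteness. For a C*-algebra $\fA$ we have
\begin{equation}\label{eq:chain}
\fA\text{ is stable}\ \Rightarrow\
\begin{array}{c}\fA\text{ has no non-zero}\\ \text{bounded quasitrace}\end{array}
\ \Rightarrow\
\begin{array}{c}\fA\text{ has no}\\ \text{tracial state.}\end{array}
\end{equation}
Here \emph{stable} means $\fA\cong\fA\otimes\fK$, and \emph{quasitrace} always means 2-quasitrace. The first implication cannot be reversed, by an example of R{\o}rdam \cite{rordam}. Haagerup \cite{haagerup} and Kirchberg \cite{kirchberg} reversed the second for exact algebras, by showing that their quasitraces are traces. Kaplansky's problem of whether this is so in general was recently answered in the negative by OpenAI \cite{openaiq}; see Blackadar and R{\o}rdam \cite{blackadarr}. Since $\cstarr(G)$ need not be exact \cite{osajda}, both implications are in doubt for group algebras.

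\begin{question}\label{question}
For which $G$ are the three properties in (\ref{eq:chain}) equivalent for $\cstarr(G)$?
\end{question}

We show that Kaplansky's problem has a positive answer for bounded quasitraces on $\cstarr(G)$, with no hypothesis on $G$. Hence the last two properties always agree. We show that all three agree when $G$ is compactly generated, and more generally whenever the necessary condition of \cite{fsw} fails. These results are stated in Section \ref{sec:main} and proved, for crossed products, in Sections \ref{sec:quasi} and \ref{sec:stable}. One case of Question \ref{question} is left open; it is described in Remark \ref{rem:open}.

The closest precedent for Section \ref{sec:quasi} is Haagerup's theorem \cite{haagerup} that $\fB\otimes_{\min}\cstarr(F_\infty)$ is properly infinite if $\fB$ is unital with no tracial state. His proof splits a semicircular element into a creation and an annihilation operator. We replace freeness by a splitting which is available in every non-amenable group, and is familiar from the study of Littlewood functions \cite{ggmt}. To our knowledge, the idea of pairing such a splitting with random frames should be credited to the solution of Dixmier's problem in \cite{openaid}; no result of that paper is used. In Section \ref{sec:stable} we use the Furstenberg boundary, as do Kennedy and Raum. We cut an approximate unit into orthogonal bands, as do Hirshberg, R{\o}rdam and Winter \cite{hrw}.

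\subsection{Background}
Let $G$ act continuously by automorphisms $\alpha_s$ on a C*-algebra $\fB$, which is faithfully and non-degenerately represented on $\fH_0$. On $\fH=\bl^2(G,\fH_0)$ put
\[
\pi(b)\xi(t)=\alpha_{t^{-1}}(b)\xi(t)\quad\text{and}\quad\lam(s)\xi(t)=\xi(s^{-1}t).
\]
The reduced crossed product $\fB\rtimes_rG$ is the closure of the set of operators $\int_G\pi(f(s))\lam(s)\,ds$ with $f$ in $C_c(G,\fB)$. Its multiplier algebra $\fM(\fB\rtimes_rG)$ contains $\lam(G)$. The case $\fB=\Cee$ gives $\cstarr(G)$. If $G$ is not $\sigma$-compact, then ``measurable'' and ``a.e.''\ are understood locally.

A \emph{quasitrace} on $\fA$ is a function $\tau:\fA\to\Cee$ which satisfies $\tau(x^*x)=\tau(xx^*)\geq0$, is linear on commutative C*-subalgebras, satisfies $\tau(a+ib)=\tau(a)+i\tau(b)$ for self-adjoint $a,b$, and extends to $\mat_2(\fA)$ with these properties. It is \emph{bounded} if $\|\tau\|=\sup\{\tau(a):0\leq a\leq 1\}$ is finite. We use the following facts from Blackadar and Handelman \cite[II.2, II.4.1]{blackadarh}. A bounded quasitrace is continuous and order-preserving, and extends to each $\mat_n(\fA)$. The function $d_\tau(a)=\lim_l\tau(a^{1/l})$ on positive matrices is monotone, is additive on orthogonal sums, and satisfies $d_\tau(y^*y)=d_\tau(yy^*)$. In particular
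\[
d_\tau(F\otimes a)=\mathrm{rank}(F)\,d_\tau(a)
\]
for a projection $F$ in $\mat_n$ and $a$ in $\fA_+$. For a positive contraction $a$ in $\fA$ we have $\tau(a)\leq d_\tau(a)\leq\|\tau\|$. For positive $a$ in $\fA_1=\fA+\Cee1$ we write
\[
\bar d_\tau(a)=\sup\{d_\tau(a^{1/2}ha^{1/2}):h\in\fA_+\}.
\]

By Hjelmborg and R{\o}rdam \cite[2.1 \& 2.2]{hjelmborgr}, a $\sigma$-unital C*-algebra is stable if
\begin{equation}\label{eq:HR}
\{x^*x: x^2=0\}\text{ is dense in its positive cone.}
\end{equation}

Let $X$ denote the Furstenberg boundary of $G$. This is a compact $G$-space on which the weak* orbit closure of any probability measure contains all point masses. By Furman \cite[Prop.\ 7]{furman}, the kernel of the action is $\Rad(G)$. Fix $x_0$ in $X$ and let $H$ be an open subgroup of $G$. For $f$ in $C(X)$, let $M_f$ be multiplication by $t\mapsto f(tx_0)$ on $\bl^2(H)$. Then
\begin{equation}\label{eq:cov}
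\lam_H(s)^*M_f\lam_H(s)=M_{f\circ s}\quad\text{for }s\text{ in }H.
\end{equation}

We record three routine facts. The last uses the argument of \cite[Lem.\ 3.1]{haagerup2}.

\begin{lemma}\label{lem:routine}
{\bf (i)} Let $\tau$ be a bounded quasitrace on $\fA$, and let $a$ in $\fA_1$ be positive. If $a\in\fA$, then $\bar d_\tau(a)\leq d_\tau(a)$. If $az=0$ for a positive contraction $z$ in $\fA$, then $\bar d_\tau(a)\leq\|\tau\|-\tau(z)$.

{\bf (ii)} If a stable C*-algebra has a non-degenerate $*$-homomorphism into $\fM(\fA)$, then $\fA$ is stable.

{\bf (iii)} If $\cstarr(G)$ has a non-degenerate $*$-homomorphism $\sigma$ into a non-zero unital C*-algebra, then $\Rad(G)$ is open.
\end{lemma}

\begin{proof}
(i) We have $a^{1/2}ha^{1/2}\leq\|h\|a$, which gives the first claim. If $az=0$, then $d_\tau(a^{1/2}ha^{1/2})+d_\tau(z)=d_\tau(a^{1/2}ha^{1/2}+z)\leq\|\tau\|$.

(ii) An algebra is stable exactly when its multiplier algebra contains a sequence of isometries whose range projections sum strictly to $1$. Non-degenerate homomorphisms preserve such sequences.

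(iii) Extend $\sigma$ to $\fM(\cstarr(G))$. As the target is unital, $s\mapsto\sigma(\lam(s))$ is norm continuous. Consider the states on the bounded operators on $\bl^2(G)$ whose restrictions to $\fM(\cstarr(G))$ factor through $\sigma$. They form a non-empty weak* compact set, invariant under conjugation by $\lam(G)$.

Let $s\notin\Rad(G)$, and pick $x$ in $X$ with $sx\neq x$. Since $X$ is a boundary, one of these states $\omega$ satisfies $\omega(M_f)=f(x)$ for all $f$. Each $M_f$ is then in the multiplicative domain of $\omega$. So (\ref{eq:cov}) gives $f(x)\omega(\lam(s))=f(sx)\omega(\lam(s))$ for all $f$, whence $\omega(\lam(s))=0$. Thus $\|\sigma(\lam(s))-1\|\geq1$. It follows that $\Rad(G)$ contains the neighbourhood $\{s:\|\sigma(\lam(s))-1\|<1\}$ of $e$.
\end{proof}

\section{Main result}\label{sec:main}

Recall that a group is [SIN] if its conjugation-invariant neighbourhoods of $e$ form a base at $e$.

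\begin{theorem}\label{theo:main}
For any locally compact group $G$, every bounded quasitrace on $\cstarr(G)$ is a trace. Moreover, the conditions

{\bf (i)} $\cstarr(G)$ has a tracial state;

{\bf (i')} $\cstarr(G)$ has a non-zero bounded quasitrace;

{\bf (ii)} $\Rad(G)$ is open;

{\bf (iii)} $\cstarr(G)$ is not stable;

{\bf (iv)} every compactly generated open subgroup of $G/\Rad(G)$ is [SIN];

\noindent
satisfy (i) $\Leftrightarrow$ (i') $\Leftrightarrow$ (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv). For compactly generated $G$ they are all equivalent.
\end{theorem}

Condition (iv) passes to quotient groups, so it is equivalent to condition (ii') of \cite[Theo.\ 2.1]{fsw}. That theorem gives (i) $\Rightarrow$ (iv), and \cite{kennedyr} gives (i) $\Leftrightarrow$ (ii). What is new is the first sentence, and with it (i') $\Rightarrow$ (i), and the implication (iii) $\Rightarrow$ (iv).

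\begin{proof}
If $G$ is amenable, then $\cstarr(G)$ is nuclear, so its bounded quasitraces are traces by \cite{haagerup,kirchberg}. If $G$ is not amenable, apply Theorem \ref{theo:quasi} with $\fB=\Cee$. This proves the first sentence, and hence {\bf (i)} $\Leftrightarrow$ {\bf (i')}.

The equivalence {\bf (i)} $\Leftrightarrow$ {\bf (ii)} is \cite[Theo.\ 1]{kennedyr}, and {\bf (i)} $\Rightarrow$ {\bf (iii)} is part of (\ref{eq:chain}). The implication {\bf (iii)} $\Rightarrow$ {\bf (iv)} is Theorem \ref{theo:stable} with $\fB=\Cee$. Finally, if $G$ is compactly generated and (iv) holds, then $G/\Rad(G)$ is [SIN], and (i) follows from \cite[Theo.\ 2.1]{fsw}.
\end{proof}

\begin{corollary}
{\bf (i)} For almost connected $G$, the algebra $\cstarr(G)$ is stable if and only if $G$ is not amenable.

{\bf (ii)} For discrete $G$, the canonical trace is the only normalized quasitrace on $\cstarr(G)$ if and only if $\Rad(G)$ is trivial.
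\end{corollary}

\begin{proof}
An almost connected group is compactly generated, and by \cite[Cor.\ 2.2]{fsw} it satisfies condition (i) of the theorem exactly when it is amenable. Part (ii) holds for tracial states by Breuillard, Kalantar, Kennedy and Ozawa \cite{bkko}, and the theorem shows that there are no other normalized quasitraces.
\end{proof}

Compact generation may be dropped if we tensor with the Jiang--Su algebra $\fZ$.

\begin{corollary}\label{cor:Z}
Let $G$ be second countable. Then $\cstarr(G)\otimes\fZ$ is stable if and only if $\Rad(G)$ is not open.
\end{corollary}

\begin{proof}
If $\Rad(G)$ is open, then $\fA=\cstarr(G)\otimes\fZ$ has a tracial state and is not stable. Suppose that $\Rad(G)$ is not open. The Cuntz semigroup of $\fA$ is almost unperforated \cite{rordamz}. By \cite[Theo.\ 3.6]{hrw}, a separable algebra with this property is stable if it has no non-zero unital quotient and no non-zero bounded quasitrace. Lemma \ref{lem:routine} (iii) excludes unital quotients. A bounded quasitrace on $\fA$ vanishes on $\cstarr(G)\otimes1$ by Theorem \ref{theo:main}. This subalgebra contains an approximate unit for $\fA$, so the quasitrace is zero, by monotonicity and continuity.
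\end{proof}

\begin{remark}\label{rem:open}
The natural statement to hope for is that (iii) $\Rightarrow$ (ii) holds for all $G$, so that $\fZ$ could be removed from Corollary \ref{cor:Z}. We have neither proved nor disproved this. The undecided groups satisfy (iv) and have non-open radical. They are not compactly generated, and $G/\Rad(G)$ is totally disconnected, since connected [SIN]-groups are amenable. The groups of Suzuki \cite{suzuki} are of this kind. Example \ref{ex:suzuki} shows that some of them have stable algebras, so (iv) does not imply (iii).
\end{remark}

\section{Non-amenability and quasitraces}\label{sec:quasi}

In this section $G$ is not amenable, $\fB$ is an arbitrary $G$-C*-algebra, and $\fA=\fB\rtimes_rG$ acts on $\fH=\bl^2(G,\fH_0)$.

For $I\subseteq\{1,\dots,n\}$, let $P_I$ in $\mat_n$ be the coordinate projection onto $\Cee^I$. Given measurable subsets $U_1,\dots,U_n$ of $G$, the projection $P=\diag(1_{U_1},\dots,1_{U_n})$ on $\Cee^n\otimes\fH$ will be called \emph{$r$-sparse} if $\sum_i1_{U_i}\leq r$ a.e. Such a $P$ acts at the point $t$ of $G$ as $P_{I(t)}\otimes1$, where $I(t)=\{i:t\in U_i\}$ has at most $r$ elements. These projections serve only in estimates; they need not be multipliers of $\fA$.

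Non-amenability enters only through the following lemma.

\begin{lemma}\label{lem:split}
Let $0<\rho<1$. There are $n$, elements $s_1,\dots,s_n$ of $G$, and $\rho n$-sparse projections $P$ and $Q$ for which $S=\diag(\lam(s_1),\dots,\lam(s_n))$ satisfies
\[
(1-P)S=SQ.
\]
We may take $n$ to be arbitrarily large and divisible by any given integer.
\end{lemma}

\begin{proof}
There is a finite symmetric set $F$ containing $e$ for which $\frac1{|F|}\sum_{s\in F}\lam_G(s)$ has norm less than $1$. Otherwise there would be unit vectors almost invariant under any given finite set, and their vector states would cluster to an invariant mean on $\bl^\infty(G)$. Taking a power of this operator, we get a list $s_1,\dots,s_n$, symmetric with multiplicities, for which $T=\frac1n\sum_i\lam_G(s_i)$ has norm at most $\rho/2$.

Let $H$ be a $\sigma$-compact open subgroup containing this list. Choose $\psi_0$ in $\bl^2(H)$, strictly positive on $H$, and put $\psi=\sum_{l\geq0}\rho^{-l}T^l\psi_0\in\bl^2(H)$. Then $0<\psi<\infty$ and $T\psi\leq\rho\psi$ a.e.\ on $H$. Copy $\psi$ to each coset $Hy$ by right translation. By symmetry of the list, for a.e.\ $t$ in $G$ we have
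\[
\sum_i\psi(s_it)=\sum_i\psi(s_i^{-1}t)\leq\rho n\,\psi(t).
\]
Put
\begin{align*}
D_i&=\{t:\psi(s_it)\geq\psi(t)\},\\
U_i&=s_i(G\setminus D_i)=\{t:\psi(s_i^{-1}t)>\psi(t)\}.
\end{align*}
Almost every $t$ lies in at most $\rho n$ of the sets $D_i$, and in at most $\rho n$ of the sets $U_i$. Take $Q=\diag(1_{D_i})$ and $P=\diag(1_{U_i})=S(1-Q)S^*$. For the last claim, repeat each triple $(s_i,D_i,U_i)$ the same number of times.
\end{proof}

Next is a form of the restricted isometry property for random projections. The proof is the standard one; compare \cite{bddw}.

\begin{lemma}\label{lem:rip}
Given an integer $k\geq1$ and $\delta>0$, there is $0<\rho<1/2$ with the following property. For every sufficiently large multiple $n$ of $k$, there are mutually orthogonal projections $E_1,\dots,E_k$ in $\mat_n$, each of rank $n/k$, with
\[
\|P_I(E_m-\tfrac1k1)P_I\|\leq\delta\quad\text{for all }m\text{ and all }|I|\leq2\rho n.
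\]
\end{lemma}

\begin{proof}
Fix mutually orthogonal projections $E_m^0$ of rank $n/k$. Let $E_m=u^*E_m^0u$, where $u$ is a Haar random unitary. The function $\xi\mapsto\|E_m^0\xi\|^2$ on the unit sphere is $2$-Lipschitz with mean $1/k$. By concentration on the sphere \cite[Theo.\ 5.1.4]{vershynin}, there is an absolute constant $c_0>0$ such that, for each unit vector $\xi$,
\[
\mathrm{Prob}\left(|\langle E_m\xi,\xi\rangle-\tfrac1k|>\delta/2\right)\leq2\exp(-c_0\delta^2n).
\]
Choose $\rho<1/2$ with $2\rho\log(243/2\rho)\leq c_0\delta^2/2$. Let $n$ be so large that $r=\lfloor2\rho n\rfloor\geq1$. It suffices to treat $|I|=r$.

The unit sphere of $\Cee^I$ has a $\frac14$-net with at most $9^{2r}$ points. For self-adjoint $Z$, the norm $\|P_IZP_I\|$ is at most twice the maximum of $|\langle Z\xi,\xi\rangle|$ over this net. The number of points in all of these nets together is at most
\[
\binom nr81^r\leq\left(\frac{243n}{r}\right)^r\leq\left(\frac{243}{2\rho}\right)^{2\rho n}\leq\exp(c_0\delta^2n/2).
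\]
So the conclusion fails with probability at most $2k\exp(-c_0\delta^2n/2)$, which is less than $1$ for large $n$.
\end{proof}

The next lemma is our substitute for exactness.

\begin{lemma}\label{lem:compress}
Given $a$ in $\fA_1$ and $\eps>0$, there is $\delta>0$ with the following property, for all $n$ and $r$. Suppose that $Z$ in $\mat_n$ satisfies $\|Z\|\leq1$, and $\|P_IZP_I\|\leq\delta$ whenever $|I|\leq2r$. Then $\|P(Z\otimes a)P\|\leq\eps$ for every $r$-sparse $P$.
\end{lemma}

\begin{proof}
Choose $a_0=\gamma1+\int_G\pi(f(s))\lam(s)\,ds$, with $f$ in $C_c(G,\fB)$, within $\eps/2$ of $a$. For $s$ in $G$, the projection $P_s=(1\otimes\lam(s))P(1\otimes\lam(s))^*$ is also $r$-sparse. At the point $t$, the operator $P(Z\otimes1)P_s$ acts as $P_{I(t)}ZP_{I(s^{-1}t)}\otimes1$. Since $|I(t)\cup I(s^{-1}t)|\leq2r$, its norm is at most $\delta$. As $1\otimes\pi(b)$ commutes with $P$, we have
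\[
P(Z\otimes\pi(b)\lam(s))P=(1\otimes\pi(b))\,P(Z\otimes1)P_s\,(1\otimes\lam(s)).
\]
Integrating gives $\|P(Z\otimes a_0)P\|\leq\delta(|\gamma|+\|f\|_1)$. Choose $\delta$ to make this at most $\eps/2$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $\tau$ be a bounded quasitrace on $\fA$. If $a_1,\dots,a_J$ are positive contractions in $\fA_1$ with $\sum_ja_j\geq c1$, where $c>0$, then
\[
c\|\tau\|\leq\sum_{j=1}^J\bar d_\tau(a_j).
\]
\end{proposition}

\begin{proof}
Fix positive integers $p,q$ with $p<cq$. Choose $\eps>0$ small and $k\geq\max\{p,Jq\}$ large, so that $\theta=(p+\eps)/k$ satisfies $\theta<1$ and
\begin{equation}\label{eq:choice}
(cq-\eps)(1-\theta)>p+\eps.
\end{equation}
Choose $\delta\leq\eps/(kp)$ so small that Lemma \ref{lem:compress} holds for each $a_j$, with $\eps/(kJq)$ in place of $\eps$. Lemma \ref{lem:rip} provides $\rho$. Lemma \ref{lem:split} then provides $n,S,P,Q$, with $n$ a multiple of $k$ which is large enough for Lemma \ref{lem:rip} to give $E_1,\dots,E_k$. We write $Z$ for $Z\otimes1$ when $Z\in\mat_n$. Put
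\[
E=\sum_{m=1}^pE_m,\qquad F_j=\sum_{m=(j-1)q+1}^{jq}E_m,\qquad b=\sum_{j=1}^JF_j\otimes a_j.
\]
The $F_j$ are mutually orthogonal projections, so $0\leq b\leq1$.

We claim that $b^{1/2}S$ is bounded below on the range of $E$. Since $Q$ is $\rho n$-sparse,
\begin{equation}\label{eq:QE}
\|QE\|^2=\|QEQ\|\leq p\left(\tfrac1k+\delta\right)\leq\theta.
\end{equation}
The difference $b-\frac qk1\otimes\sum_ja_j$ is a sum of $Jq$ terms of the form $(E_m-\frac1k1)\otimes a_j$. Since $P$ is $\rho n$-sparse, Lemma \ref{lem:compress} gives
\begin{equation}\label{eq:PbP}
PbP\geq\frac qkP\Big(1\otimes\sum_ja_j\Big)P-\frac\eps kP\geq\frac{cq-\eps}kP.
\end{equation}
Let $\xi=E\xi$ be a unit vector. By (\ref{eq:QE}), $\|(1-P)S\xi\|=\|Q\xi\|\leq\sqrt\theta$, and so $\|PS\xi\|\geq\sqrt{1-\theta}$. Hence (\ref{eq:PbP}) yields
\begin{align*}
\|b^{1/2}S\xi\|&\geq\|b^{1/2}PS\xi\|-\|(1-P)S\xi\|\\
&\geq\sqrt{\frac{(cq-\eps)(1-\theta)}k}-\sqrt{\frac{p+\eps}k}=:\beta.
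\end{align*}
By (\ref{eq:choice}) we have $\beta>0$, which proves the claim.

Now let $h\in\fA_+$. Put $y=b^{1/2}S(E\otimes h^{1/2})$, which lies in $\mat_n(\fA)$, and put $h'=\sum_i\lam(s_i)h\lam(s_i)^*$, which lies in $\fA_+$. The claim gives $y^*y\geq\beta^2E\otimes h$. On the other hand $S(E\otimes h)S^*\leq S(1\otimes h)S^*\leq1\otimes h'$, so
\[
yy^*\leq b^{1/2}(1\otimes h')b^{1/2}=\sum_jF_j\otimes a_j^{1/2}h'a_j^{1/2}.
\]
Applying $d_\tau$, we obtain
\[
\frac{pn}k\,d_\tau(h)\leq\frac{qn}k\sum_jd_\tau(a_j^{1/2}h'a_j^{1/2})\leq\frac{qn}k\sum_j\bar d_\tau(a_j).
\]
Take the supremum over $h$, and then let $p/q$ increase to $c$.
\end{proof}

\begin{theorem}\label{theo:quasi}
If $G$ is not amenable, then for every $G$-C*-algebra $\fB$, each bounded quasitrace on $\fB\rtimes_rG$ is a trace.
\end{theorem}

\begin{proof}
Let $\tau$ be a bounded quasitrace on $\fA$. We show that, for positive elements $w_1,\dots,w_\nu,z_1,\dots,z_\mu$ of $\fA$,
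\begin{equation}\label{eq:sums}
\sum_iw_i\leq\sum_jz_j\quad\Rightarrow\quad\sum_i\tau(w_i)\leq\sum_j\tau(z_j).
\end{equation}
Applied to the lists $(x,y)$ and $(x+y)$, in both orders, this shows that $\tau$ is additive on $\fA_+$, and hence linear.

By scaling, we may assume that all $w_i$ and $z_j$ are contractions. Fix an integer $m\geq1$. For $1\leq l\leq m+1$ and $t$ in $[0,1]$, put $\varphi_l(t)=\min\{1,(mt-l+1)_+\}$. Then
\[
\varphi_l(0)=0,\qquad\varphi_l\varphi_{l+1}=\varphi_{l+1},\qquad\varphi_{m+1}=0,\qquad\sum_{l=1}^m\varphi_l(t)=mt.
\]
Let $z$ be a positive contraction in $\fA$. We have $d_\tau(\varphi_1(z))\leq\|\tau\|$ and $d_\tau(\varphi_{l+1}(z))\leq\tau(\varphi_l(z))$. Also, $1-\varphi_l(z)$ is orthogonal to $\varphi_{l+1}(z)$. Since $\tau$ is linear on $\mathrm{C}^*(z)$, Lemma \ref{lem:routine} (i) gives
\begin{align*}
\sum_{l=1}^m\bar d_\tau(\varphi_l(z))&\leq\|\tau\|+m\tau(z),\\
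\sum_{l=1}^m\bar d_\tau(1-\varphi_l(z))&\leq m\|\tau\|-\sum_{l=1}^m\tau(\varphi_{l+1}(z))\leq(m+1)\|\tau\|-m\tau(z).
\end{align*}
The positive contractions $\varphi_l(z_j)$ and $1-\varphi_l(w_i)$, for all $i,j$ and $1\leq l\leq m$, have sum $m(\sum_jz_j-\sum_iw_i+\nu1)\geq m\nu1$. By Proposition \ref{prop:key},
\[
m\nu\|\tau\|\leq\mu\|\tau\|+m\sum_j\tau(z_j)+\nu(m+1)\|\tau\|-m\sum_i\tau(w_i).
\]
Thus $\sum_i\tau(w_i)\leq\sum_j\tau(z_j)+(\mu+\nu)\|\tau\|/m$. Letting $m\to\infty$ gives (\ref{eq:sums}).
\end{proof}

\begin{corollary}
Let a non-amenable discrete group $G$ act on a unital C*-algebra $\fB$. Some matrix algebra over $\fB\rtimes_rG$ is properly infinite if and only if $\fB$ has no invariant tracial state.
\end{corollary}

\begin{proof}
A unital C*-algebra has a normalized quasitrace exactly when none of its matrix algebras is properly infinite; see \cite[Theo.\ 1.7]{blackadarr}. By the theorem, for $\fB\rtimes_rG$ this means that there is a tracial state. Such a state restricts to an invariant one on $\fB$. Conversely, an invariant tracial state on $\fB$ extends by way of the canonical conditional expectation.
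\end{proof}

\begin{remark}
Neither hypothesis in Theorem \ref{theo:quasi} can be omitted. Let $\fB$ be a unital C*-algebra with a non-linear quasitrace \cite{openaiq,blackadarr}, and let $G$ act trivially on it.

{\bf (i)} If $G$ is amenable, then $\fB\otimes_{\min}\cstarr(G)$ maps onto $\fB$, so it has a non-linear bounded quasitrace. The conclusion of the theorem therefore characterizes non-amenability.

{\bf (ii)} If $G=\SL_2(\Ree)$, then $\fB\otimes_{\min}\cstarr(G)$ maps onto $\fB\otimes\fK$, so it has an unbounded, densely defined quasitrace which is not additive.
\end{remark}

\section{Invariant neighbourhoods and stability}\label{sec:stable}

When condition (iv) of Theorem \ref{theo:main} fails, a fixed number of conjugates of arbitrarily small elements already produce a spectral gap.

\begin{lemma}\label{lem:gap}
Suppose that $G/\Rad(G)$ has a compactly generated open subgroup which is not [SIN]. Then there are a compactly generated open subgroup $H$ of $G$, subsets $O_1,\dots,O_n$ of $H$, and $\kappa>0$ such that

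{\bf (a)} for each $i$ and each neighbourhood $V$ of $e$ in $H$, there are $v$ in $V$ and $g$ in $H$ with $g^{-1}vg\in O_i$;

{\bf (b)} whenever $s_i\in O_i$ for each $i$, we have
\[
\sum_{i=1}^n(\lam_H(s_i)-1)^*(\lam_H(s_i)-1)\geq\kappa^21.
\]
\end{lemma}

\begin{proof}
Let $q:G\to\bar G=G/\Rad(G)$ be the quotient map. Let $L$ be the given subgroup, generated by a compact symmetric neighbourhood $K$ of $e$. Some open, relatively compact neighbourhood $U$ of $e$ in $L$ contains no $L$-invariant neighbourhood of $e$. So for each neighbourhood $W\subseteq U$ of $e$, the set $W^L=\bigcup_{t\in L}tWt^{-1}$ is not contained in $U$. Conjugate by one letter of $K$ at a time, and stop on first leaving $U$. This shows that $W^L$ meets the compact set $C=K\overline UK\setminus U$. By compactness, some $h$ in $C$ lies in the closure of every $W^L$. Note that $h\neq e$.

The group $\bar G$ acts continuously and faithfully on $X$. The probability measures on $X$ which are fixed by all $\bar G$-conjugates of $h$ form a closed invariant set. If this set were non-empty, it would contain all point masses, and $h$ would act trivially. So it is empty. By compactness, there are finitely many conjugates $h_i=t_iht_i^{-1}$, $1\leq i\leq n$, with no common fixed probability measure.

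Consider the space of functions $\sum_i(f_i-f_i\circ h_i)$, with $f_i$ in $C(X,\Ree)$. No probability measure annihilates it, so by the Hahn--Banach theorem it contains a strictly positive function. After scaling, there are $f_i$ with $\sum_i(f_i-f_i\circ h_i)\geq2$. By continuity, there are open neighbourhoods $O_i'$ of $h_i$ such that
\begin{equation}\label{eq:ponzi}
\sum_i(f_i-f_i\circ s_i)\geq1\quad\text{whenever }s_i\in O_i'\text{ for each }i.
\end{equation}

Let $H$ be a compactly generated open subgroup of $G$ for which $q(H)$ contains $K$ and all the $t_i$. Put $O_i=H\cap q^{-1}(O_i')$. Given $V$ as in (a), the set $W=q(V)\cap U$ is a neighbourhood of $e$, so $W^L$ meets the neighbourhood $t_i^{-1}O_i't_i$ of $h$. Lifting to $H$ gives (a).

For (b), let $s_i\in O_i$, and let $\xi$ be a unit vector in $\bl^2(H)$. By (\ref{eq:cov}) and (\ref{eq:ponzi}),
\begin{align*}
1&\leq\sum_i\big(\langle M_{f_i}\xi,\xi\rangle-\langle M_{f_i}\lam_H(s_i)\xi,\lam_H(s_i)\xi\rangle\big)\\
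&\leq2\sum_i\|f_i\|_\infty\|\lam_H(s_i)\xi-\xi\|.
\end{align*}
The Cauchy--Schwarz inequality gives (b), with $\kappa^{-2}=4\sum_i\|f_i\|_\infty^2$.
\end{proof}

\begin{lemma}\label{lem:bands}
Let $H$ be as in Lemma \ref{lem:gap}, and let $z$ be a central projection in $\fM(\cstarr(H))$ for which $\fD=z\cstarr(H)$ is $\sigma$-unital. Then $\fD$ is stable.
\end{lemma}

\begin{proof}
We regard $\fD$ as acting on $z\bl^2(H)$, and write $\sigma(s)=z\lam_H(s)$. This is a strictly continuous unitary representation in $\fM(\fD)$. Let $(u_m)$ be an approximate unit of positive contractions in $\fD$ with $u_{m+1}u_m=u_m$. The elements $u_mau_m$, with $a$ in $\fD_+$, are dense in $\fD_+$. By (\ref{eq:HR}), it therefore suffices to take $c$ in $\fD_+$ with $u_{m_0}c=c$ for some $m_0$, and to find $x$ in $\fD$ with $x^*x=c$ and $x^2=0$.

Put $\eta=\kappa/(6\sqrt n)$. We make the following choices for $i=1,\dots,n$ in turn. By (a) and strict continuity, choose $v_i,g_i$ in $H$ with
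\[
s_i=g_i^{-1}v_ig_i\in O_i\quad\text{and}\quad\|(\sigma(v_i)-1)u_{m_{i-1}+1}\|\leq\eta.
\]
Then choose $m_i>m_{i-1}+1$ with
\[
\|(1-u_{m_i-1})\sigma(g_i)u_{m_0}\|\leq\eta.
\]
Put $b_i=u_{m_i-1}-u_{m_{i-1}+1}$. We have $u_mb_i=b_i$ for $m\geq m_i$, and $u_mb_i=0$ for $m\leq m_{i-1}$. So $c,b_1,\dots,b_n$ are mutually orthogonal. Hence $y=\sum_ib_i\sigma(g_i)$, which lies in $\fD$, satisfies
\[
cy=0\quad\text{and}\quad\|y\xi\|^2=\sum_i\|b_i\sigma(g_i)\xi\|^2\ \text{ for all }\xi.
\]

Let $\xi=u_{m_0}\xi$ be a unit vector. Splitting $\sigma(g_i)\xi$ according to $1=u_{m_{i-1}+1}+b_i+(1-u_{m_i-1})$, we get
\[
\|(\sigma(s_i)-1)\xi\|=\|(\sigma(v_i)-1)\sigma(g_i)\xi\|\leq\eta+2\|b_i\sigma(g_i)\xi\|+2\eta.
\]
By (b) and Minkowski's inequality, $\kappa\leq3\eta\sqrt n+2\|y\xi\|$. That is, $\|y\xi\|\geq\kappa/4$.

It follows that $w=yc^{1/2}$ satisfies $w^*w\geq(\kappa/4)^2c$, and so $c^{1/2}\in\overline{|w|\fD}$. Let $w=u|w|$ be the polar decomposition, and put $x=uc^{1/2}$. Then $x\in\overline{w\fD}\subseteq\fD$ and $x^*x=c$. Since $cw=0$, we have $cx=0$, and hence $x^2=0$.
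\end{proof}

\begin{theorem}\label{theo:stable}
Suppose that $G/\Rad(G)$ has a compactly generated open subgroup which is not [SIN]. Then $\fB\rtimes_rG$ is stable for every $G$-C*-algebra $\fB$.
\end{theorem}

\begin{proof}
Let $H$ be as in Lemma \ref{lem:gap}. The restriction of $\lam$ to $H$ is a multiple of $\lam_H$, so it integrates to a non-degenerate $*$-homomorphism from $\cstarr(H)$ into $\fM(\fB\rtimes_rG)$. By Lemma \ref{lem:routine} (ii), it is enough to show that $\cstarr(H)$ is stable. If $H$ is second countable, this is Lemma \ref{lem:bands} with $z=1$.

In general we use the Kakutani--Kodaira theorem \cite[8.7]{hewittr}: every $G_\delta$ subset of $H$ containing $e$ contains a compact normal subgroup with second countable quotient. Fix one such subgroup $N$. The algebra $\mathrm{C}^*(N)$ is a $c_0$-sum of matrix algebras indexed by $\widehat N$, and it maps non-degenerately into $\fM(\cstarr(H))$. For an $H$-orbit $\Omega$ in $\widehat N$, let $z_\Omega$ be the strict sum of the units of the summands indexed by $\Omega$. The projections $z_\Omega$ commute with $\lam_H(H)$, and they sum strictly to $1$. So $\cstarr(H)$ is the $c_0$-sum of the algebras $z_\Omega\cstarr(H)$.

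The kernel of a representation in $\Omega$ is a $G_\delta$ in $N$, and $N$ is a $G_\delta$ in $H$. So this kernel contains a compact normal subgroup $N'$ of $H$ with $H/N'$ second countable. By normality, $N'$ acts trivially in every member of $\Omega$. Thus $z_\Omega\leq p_{N'}$, where $p_{N'}$ is the average of $\lam_H$ over $N'$. Since $p_{N'}\cstarr(H)\cong\cstarr(H/N')$ is separable, Lemma \ref{lem:bands} shows that each $z_\Omega\cstarr(H)$ is stable. A $c_0$-sum of stable algebras is stable.
\end{proof}

\begin{example}
Let $G$ be compactly generated and non-discrete, with trivial amenable radical. Then $G$ fails condition (ii) of Theorem \ref{theo:main}, and hence fails (iv). So $\cstarr(G)$ is stable, as is every reduced crossed product by $G$. This covers every compactly generated, non-discrete, non-amenable, topologically simple group. Examples are $\mathrm{PSL}_n(\Que_p)$ for $n\geq2$, and the Neretin groups.
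\end{example}

\begin{example}\label{ex:suzuki}
Let $F=\Zee/3\Zee$, and write $\Zee\ast F=\Gamma\rtimes F$, where $\Gamma$ is the normal closure of $\Zee$. Following Suzuki \cite{suzuki}, let $G=\bigoplus_{k\geq1}\Gamma\rtimes\prod_{k\geq1}F$. The compact open subgroups $K_m=\prod_{k\geq m}F$ form a base at $e$. Any compactly generated subgroup normalizes all but finitely many of them, so $G$ satisfies condition (iv).

Nevertheless $\cstarr(G)$ is stable. Let $p_m$ be the average of $\lam$ over $K_m$; these projections form an approximate unit. Let $g$ be the generator of $\Zee$ in the $m$-th coordinate. In that coordinate, $F$ and $gFg^{-1}$ generate a discrete copy of the non-amenable group $F\ast F$, which has no almost invariant vectors in $\bl^2(G)$. Hence $\|p_m\lam(g)p_m\|<1$. The polar part $v$ of $(1-p_m)\lam(g)p_m$ therefore lies in $\cstarr(G)$, with $v^*v=p_m$ and $p_mv=0$. For $a\geq0$, the element $x=v(p_map_m)^{1/2}$ satisfies $x^*x=p_map_m$ and $x^2=0$. So (\ref{eq:HR}) holds.
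\end{example}

\end{document}
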